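\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\bbb}{\mathfrak b}
\newcommand{\Ko}{\mathfrak K_1}
\newcommand{\Kt}{\mathfrak K_2}
\newcommand{\tK}{\tilde{\mathfrak K}_1}
\newcommand{\fr}{\mathfrak r}
\newcommand{\oA}{\mathsf A}
\newcommand{\oI}{\mathsf I}
\newcommand{\oK}{\mathsf K}
\newcommand{\oL}{\mathsf L}
\newcommand{\oM}{\mathsf M}
\newcommand{\oP}{\mathsf P}
\newcommand{\oQ}{\mathsf Q}
\newcommand{\oR}{\mathsf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\renewcommand{\Re}{\operatorname{Re}}
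\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp singular limits for generalized fractional Moore--Gibson--Thompson equations: Uniform well-posedness and a characterization of the linear rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thermal relaxation with memory leads to acoustic equations of Moore--Gibson--Thompson type with two convolution kernels, the leading one being a measure. We study these equations for finite-energy data, in the kernel class introduced by Meliani, as the relaxation parameter $\tau^a$ tends to zero. We prove uniform well-posedness and strong convergence in the energy space for the whole class, including the physical case of equal coefficients. The initial velocity need not vanish, and the resolvent of the leading kernel need only be integrable. For equal coefficients, we show that the error in $C([0,T];L^2)$ is $O(\tau^a)$, uniformly for diffusivities $\delta\geq\tau^a$, if and only if the Laplace transforms of the kernels satisfy an explicit inequality. This rate is optimal. It holds for the classical equation and for all four fractional models over their full ranges of orders. In contrast, explicit log-periodic kernels show that $a/2$ is the best exponent valid for the whole class.
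\end{abstract}

\section{Introduction}
When the heat flux in a medium responds to the temperature with delay and memory, sound propagation is described by equations of the form
\begin{equation}\label{eq:main}
\tau^a(\Ko*\psi_{tt})_t+\aaa\psi_{tt}-c^2\tau^a\Ko*\Delta\psi_t-c^2\bbb\Delta\psi-\delta\tau_\theta^b\,\Kt*\Delta\psi_{tt}=f .
\end{equation}
Here $*$ is the Laplace convolution in time, $\tau$ is the relaxation time and $\delta>0$ is the sound diffusivity. The constants $\aaa,\bbb,c,a,\tau_\theta^b$ are positive and fixed. The Moore--Gibson--Thompson (MGT) equation corresponds to $\Ko=\delta_0$ (the Dirac mass) and $\Kt=1$. We work on $\Omega\times(0,T)$, where $\Omega\subset\mathbb R^d$ is a bounded Lipschitz domain, with
\begin{equation}\label{eq:data}
\psi|_{\partial\Omega}=0,\qquad(\psi,\psi_t,\Ko*\psi_{tt})|_{t=0}=(\psi_0,\psi_1,\psi_2).
\end{equation}
We ask how fast the solution $\psi^{(\tau)}$ approaches the solution $\psi^{(0)}$ of the second-order problem obtained by setting $\tau=0$ and dropping the third initial condition.

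The closest earlier work is that of Meliani~\cite{M}. There $\Ko$ is a measure with a resolvent $\tK\in L^p(0,T)$, $p>1$, and $\Kt=\fr*\Ko$ with $\fr$ integrable. Under three positivity assumptions, and for $\psi_1=0$, bounds uniform in $\tau$ are given in three cases:
\[
\text{a) }\aaa>\bbb;\qquad\text{b) }\aaa=\bbb\text{ and }\tK\in L^2(0,T);\qquad\text{c) }\fr=1 .
\]
In case b) the bounds are only $L^2$ in time, and the fractional order of $\Ko$ must exceed $1/2$. The error in $L^\infty(0,T;L^2(\Omega))$ is shown to be $O(\tau^{a/2})$ in cases a) and c) \cite[Theorem~2]{M}. The rate $O(\tau^a)$ is obtained only for the time primitive of the error \cite[Theorem~3]{M}. The acoustic models have $\aaa=\bbb$, so three of the four fractional models are left without such a rate for the error itself.

Other results concern particular kernels or smoother data. For the MGT equation, Bongarti, Charoenphon and Lasiecka~\cite{BCL} prove strong convergence for data in $H^1\times H^1\times L^2$, and the rate $\tau^{1/2}$ in $H^1\times H^1$ for data in $H^2\times H^2\times H^1$. Rates on $\mathbb R^d$, including linear ones under further conditions on the data, are found in \cite{CI,CT}. Nikoli\'c~\cite{N} obtains rates for nonlinear equations with $\Kt=1$, $\tK\in L^2(0,T)$ and smoother data. Weak limits of nonlinear two-kernel equations are established in~\cite{KN2}.

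Our results are as follows.
\begin{itemize}
\item For $\aaa\geq\bbb$, the problem is uniformly well-posed, with bounds that are pointwise in time, for \emph{every} pair of kernels in the class of \cite{M} with $\Kt\neq0$. We only need $\tK\in L^1(0,T)$, and we allow any $\psi_1\in H_0^1(\Omega)$. The case $\aaa<\bbb$ is covered under a comparison condition that all the models satisfy (Theorem~\ref{thm:wp}). Solutions converge strongly in the energy space, and at the rate $\tau^{a/2}$ in $C([0,T];L^2(\Omega))$ (Theorem~\ref{thm:conv}).
\item Let $k$ and $q/s$ be the Laplace transforms of $\Ko$ and $\Kt$. For $\aaa=\bbb$, the error is $O(\tau^a)$ uniformly for $\delta\geq\tau^a$ \emph{if and only if} $|kq|\leq C\Re q$ on a vertical line (Theorems~\ref{thm:lin} and~\ref{thm:iff}). All five models converge at exactly the rate $\tau^a$, for all their orders and all $\aaa,\bbb>0$ (Corollary~\ref{cor}).
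\item The linear rate is false in the full class, even for fixed $\delta$ and $\fr=1$. No exponent above $a/2$ holds for all kernels. The dependence of our energy bound on $\tau^a/\delta$ is also sharp (Theorem~\ref{thm:sharp}).
\end{itemize}

The proofs use the variable $z=\aaa\psi+\tau^a\Ko*\psi_t$, as in \cite{KLM,M}. To recover $\nabla\psi$ from $z$, we exploit a dissipation term that is discarded in \cite{M}, through an inequality of Staffans type~\cite{S}. To recover $\psi_t$, we apply Nikoli\'c's multiplier $\psi_{tt}-c^2\Delta\psi$ from \cite{N} to the time-integrated equation. The lower bounds rest on a lemma which controls a Laplace transform by the values of the function on $(0,T)$ alone.

Section~\ref{sec:models} recalls the models and Section~\ref{sec:prelim} contains auxiliary results. Uniform well-posedness is proved in Section~\ref{sec:wp}, and the singular limit is studied in Section~\ref{sec:limit}.

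\section{Acoustic models and their kernels}\label{sec:models}
The Maxwell--Cattaneo law gives the MGT equation. The four fractional flux laws of Compte and Metzler~\cite{CM} give the fractional MGT equations of Kaltenbacher and Nikoli\'c~\cite{KN1}. We use the form of these equations given in \cite{M}. Table~\ref{tab} lists their kernels in terms of $g_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$. With the convention $g_0=\delta_0$, they all belong to the family
\begin{equation}\label{eq:power}
\Ko=g_{1-\beta},\qquad\fr=g_\gamma,\qquad0<\beta\leq1,\quad0<\gamma\leq1 .
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|c|c||c|c|}
\hline
Model&$\Ko$&$\Kt$&$\fr$&$a$&Range of $\alpha$&Rate in \cite{M}&Corollary~\ref{cor}\\
\hline\hline
MGT&$\delta_0$&$1$&$1$&$1$&--&$\tau^{1/2}$&$\tau$\\
fMGT I&$g_{1-\alpha}$&$g_\alpha$&$g_{2\alpha-1}$&$\alpha$&$(1/2,1)$&--&$\tau^\alpha$\\
fMGT II&$g_{1-\alpha}$&$g_{2-\alpha}$&$1$&$\alpha$&$(0,1)$&$\tau^{\alpha/2}$&$\tau^\alpha$\\
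fMGT III&$\delta_0$&$g_\alpha$&$g_\alpha$&$1$&$(0,1)$&--&$\tau$\\
fMGT&$g_{1-\alpha}$&$1$&$g_\alpha$&$\alpha$&$(0,1)$&--&$\tau^\alpha$\\
\hline
\end{tabular}
\caption{Kernels, and rates for $\psi^{(\tau)}-\psi^{(0)}$ in $L^\infty(0,T;L^2(\Omega))$ when $\aaa=\bbb$.}\label{tab}
\end{table}

\section{Notation and preliminary results}\label{sec:prelim}
Throughout, $0\leq\tau\leq1$. We write $A\lesssim B$ if $A\leq CB$, and $A\simeq B$ if also $B\lesssim A$. The constant may depend on $\Omega$, $T$, the kernels and the fixed coefficients. Unless stated otherwise, it is independent of $\tau$, $\delta$, the data and the spatial frequency. An unlabelled norm $\|\cdot\|$ is that of $L^\infty(0,T)$, and we abbreviate $L^p(0,T;L^2(\Omega))$ by $L^p(L^2)$.

Functions on $(0,T)$ are extended by zero to $t<0$. The distributions on $(-\infty,T)$ that vanish for $t<0$ are called causal. They form a commutative algebra under $*$ with unit $\delta_0$. If $n\in L^1(0,T)$, then $\delta_0+n$ has an inverse in $\delta_0+L^1(0,T)$; see \cite[Theorem 2.3.1]{GLS}. We put $\partial v=v'$ and $\oI v=1*v$.

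Let $\V$ be the space of real smooth functions on $[0,T]$ that vanish near $0$. For a causal convolution operator $\oA$ and $v\in\V$, set
\[
[\oA]_t(v)=\int_0^t(\oA v)\,v\dd t',\qquad[\oA]_{\max}(v)=\max_{0\leq t\leq T}[\oA]_t(v).
\]

The first lemma is a variant of Staffans' inequality~\cite{S}. It shows that every nonzero kernel of positive type has some coercivity.

\begin{lemma}\label{lem:coer}
Let $\fr\in L^1(0,T)\setminus\{0\}$ and $\oR v=\fr*v$. Suppose that $[\oR]_t(v)\geq0$ for all $v\in\V$ and $t\leq T$. Then there is $C_\fr$ such that $\|\oI w\|^2\leq C_\fr[\oR]_{\max}(w)$ for all $w\in\V$.
\end{lemma}
\begin{proof}
By density, the symmetric form
\[
B(u,v)=\int_0^T\!\!\int_0^T\fr(|\xi-\xi'|)u(\xi)v(\xi')\dd\xi\dd\xi'
\]
is nonnegative on $L^2(0,T)$. Choose $\varphi\in C_c^\infty(0,T)$ with $\int\fr\varphi=1$. The function $\varrho(\xi)=\int_0^T\fr(|\xi-\xi'|)\varphi(\xi')\dd\xi'$ is smooth on $[0,T]$, and $\varrho(0)=1$. For $u(\xi)=w(t-\xi)\mathbf 1_{[0,t]}(\xi)$ we have $B(u,\varphi)=(\varrho*w)(t)$ and $B(u,u)=2[\oR]_t(w)$. The Cauchy--Schwarz inequality gives
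\[
\|\varrho*w\|^2\leq2B(\varphi,\varphi)[\oR]_{\max}(w).
\]
Since $\varrho*w=\oI w+\varrho'*\oI w$, Gr\"onwall's inequality completes the proof.
\end{proof}

A holomorphic function $p$ on $\mathbb C_+=\{\Re s>0\}$ is \emph{positive real} if $\Re p>0$ and $p$ is real on $(0,\infty)$. Sums and reciprocals of such functions are positive real. By the Schwarz--Pick lemma, $p$ does not increase the hyperbolic distance $d_h$, where $\cosh d_h(s,s')=1+|s-s'|^2/(2\Re s\Re s')$. Moreover, $\log|s|$ and $\log\Re s$ are $1$-Lipschitz for $d_h$. Hence
\begin{equation}\label{eq:pick}
\max\Big\{\frac{|p(s')|}{|p(s)|},\frac{\Re p(s')}{\Re p(s)}\Big\}\leq2+\frac{|s-s'|^2}{\Re s\,\Re s'},\qquad|p(s)|\leq\frac{|s|}{\Re s}\Re p(s).
\end{equation}
The second inequality follows from $d_h(p(s),p(\bar s))\leq d_h(s,\bar s)$. A hat will denote the Laplace transform.

\begin{lemma}[Localization in time]\label{lem:loc}
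There is $\sigma_T\geq1$, depending only on $T$, with the following property. Let $u\in L^1_{\rm loc}[0,\infty)$ have a Laplace transform on $\mathbb C_+$, in the sense of distributions, which is a constant multiple of a product of at most six positive real functions. Then
\[
|\hat u(s)|\leq2\|u\|_{L^1(0,T)}\qquad\text{for }\Re s=\sigma_T .
\]
\end{lemma}
\begin{proof}
Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,T/2]$ and $0$ on $[T,\infty)$. Let $s=\sigma+i\omega$ with $\sigma\geq1$, and put $\zeta(t)=(1-\chi(t))e^{-\sigma t/2}$. This is a Schwartz function; let $\mathcal F\zeta$ be its Fourier transform. Parseval's formula gives
\[
\hat u(s)=\int_0^T\chi\,u\,e^{-st}\dd t+\frac1{2\pi}\int_{\mathbb R}\hat u\big(\tfrac\sigma2+i(\omega+\xi)\big)\,\mathcal F\zeta(-\xi)\dd\xi .
\]
By \eqref{eq:pick}, $|\hat u(\frac\sigma2+i(\omega+\xi))|\leq3^6(1+\xi^2)^6|\hat u(s)|$. The last integral is therefore bounded by
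\[
C\|\zeta\|_{H^{13}(\mathbb R)}|\hat u(s)|\leq C_T\,\sigma^{13}e^{-\sigma T/4}|\hat u(s)|.
\]
For large $\sigma$ this is at most $|\hat u(s)|/2$.
\end{proof}

Let $(\phi_j)$ be an orthonormal basis of $L^2(\Omega)$ consisting of Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $\lambda_j$. Put $\mu_j=c\sqrt{\bbb\lambda_j/\aaa}$.

\begin{lemma}\label{lem:gap}
We have $\sup_{\xi\geq1}\min_j|\mu_j-\xi|<\infty$.
\end{lemma}
\begin{proof}
Fix $0\neq\chi\in C_c^\infty(\Omega)$ and let $u=\chi e^{i\xi x_1}$. Then $\|(-\Delta-\xi^2)u\|_{L^2}\leq C\xi\|u\|_{L^2}$ for $\xi\geq1$. Hence $|\lambda_j-\xi^2|\leq C\xi$ for some $j$, and so $|\sqrt{\lambda_j}-\xi|\leq C$. Rescaling gives the claim.
\end{proof}

\section{\texorpdfstring{$\tau$}{tau}-uniform well-posedness analysis}\label{sec:wp}
\subsection{Assumptions on the memory kernels}
Set $\oK v=\Ko*v$, $\oR v=\fr*v$, $\oM=\partial\oK$ and $\oQ=\oR\oM$. Our standing assumptions are:
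\begin{itemize}
\item[$(\mathcal A_0)$] $\Ko$ is a finite real measure on $[0,T]$;
\item[$(\mathcal A_1)$] there is $\tK\in L^1(0,T)$ with $\tK*\Ko=1$;
\item[$(\mathcal A_2)$] $\Kt=\fr*\Ko$ with $\fr\in L^1(0,T)\setminus\{0\}$, so that $\oQ v=\Kt*v'$;
\item[$(\mathcal A_3)$] $[\oR]_t(v)\geq0$ for all $v\in\V$ and $t\leq T$;
\item[$(\mathcal A_4)$] $[\oK]_t(v)\geq0$ for all $v\in\V$ and $t\leq T$;
\item[$(\mathcal A_5)$] $[\oQ]_t(v)\geq0$ for all $v\in\V$ and $t\leq T$.
\end{itemize}
If $\Kt\neq0$, these follow from the assumptions in \cite[Section 4.1]{M}, with either version of the fifth one. When $\aaa<\bbb$ we also need
\begin{itemize}
\item[$(\mathcal A_6)$] $[\oK]_{\max}(v)\leq C_6[\oQ]_{\max}(v)$ for all $v\in\V$.
\end{itemize}
This is trivially true for $\fr=1$, since then $\oQ=\oK$.

We call the kernels \emph{global} if they are defined on $[0,\infty)$, satisfy $(\mathcal A_0)$--$(\mathcal A_5)$ for every $T$, and the Laplace transforms $k=\hat{\mathfrak K}_1$ and $r=\hat\fr$ converge absolutely on $\mathbb C_+$. We then put
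\[
m(s)=sk(s),\qquad q(s)=r(s)m(s)=s\hat{\mathfrak K}_2(s).
\]
Theorems~\ref{thm:wp} and~\ref{thm:conv} do not require global kernels. The next lemma is a form of the classical frequency criterion for positivity; cf.\ \cite[Chapter 16]{GLS}.

\begin{lemma}\label{lem:pl}
Let $(\mathcal A_0)$--$(\mathcal A_2)$ hold for every $T$, and let $k$ and $r$ converge absolutely on $\mathbb C_+$. The kernels are global if and only if $k$, $r$ and $q$ are positive real. In that case, let $(\oA,p)$ be one of $(\oK,k)$, $(\oR,r)$, $(\oQ,q)$. For $v\in\V$, $t\leq T$, $\sigma>0$ and $v^t=v\mathbf 1_{[0,t]}$,
\begin{equation}\label{eq:pl}
e^{-2\sigma t}[\oA]_t(v)\leq\frac1{2\pi}\int_{\mathbb R}\big(\Re p\,|\widehat{v^t}|^2\big)(\sigma+i\omega)\dd\omega\leq[\oA]_{\max}(v).
\end{equation}
\end{lemma}
\begin{proof}
The function $e^{-\sigma\cdot}\oA v^t$ is integrable on $\mathbb R$. For $\oA=\oQ$ this is because $(v^t)'$ is a finite measure. Pair this function with a Gaussian mollification of $e^{-\sigma\cdot}v^t$, apply Parseval's formula, and remove the mollification. The middle term of \eqref{eq:pl} is found to equal
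\begin{equation}\label{eq:weight}
\int_0^te^{-2\sigma t'}(\oA v)v\dd t'=e^{-2\sigma t}[\oA]_t(v)+2\sigma\int_0^te^{-2\sigma t'}[\oA]_{t'}(v)\dd t' .
\end{equation}
On the time side we used dominated convergence. On the frequency side the limit is justified if $\Re p\geq0$, by monotone convergence, or if $v\in C_c^\infty(0,t)$.

If $\Re p\geq0$, letting $\sigma\to0$ gives $[\oA]_t(v)\geq0$, and \eqref{eq:weight} then gives \eqref{eq:pl}. Conversely, for global kernels we get $\int\Re p\,|\hat v|^2\dd\omega\geq0$ for all real $v\in C_c^\infty(0,\infty)$. Take $v(t)=n^{-1/2}\chi(t/n)e^{\sigma t}\cos\omega_0t$ with $0\ne\chi\in C_c^\infty(0,\infty)$, and let $n\to\infty$. This yields $\Re p(\sigma+i\omega_0)\geq0$. Since $p\not\equiv0$ is real on the real axis, the minimum principle gives $\Re p>0$.
\end{proof}

\subsection{Reduction to a scalar equation}
Put
\[
\eps=\frac{\tau^a}{\aaa},\qquad\nu=\frac{\delta\tau_\theta^b}{c^2\bbb},\qquad\kappa=\frac\aaa\bbb-1,\qquad\oP=\nu\oQ+\kappa\eps\oK,
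\]
and, for $\mu>0$,
\[
\oL_\eps=(1+\eps\oM)(\partial^2+\mu^2)+\mu^2\partial\oP .
\]
The energy space is $\X=C([0,T];H_0^1(\Omega))\cap C^1([0,T];L^2(\Omega))$. An index $j$ on a function denotes its coefficient with respect to $\phi_j$.

We call $\psi\in\X$ a \emph{solution} of \eqref{eq:main}--\eqref{eq:data} if $(\psi,\psi_t)(0)=(\psi_0,\psi_1)$ and, for every $j$, with $\mu=\mu_j$,
\begin{equation}\label{eq:weak}
\oL_\eps(\psi_j-\psi_{0,j}-t\psi_{1,j})=\frac{f_j}\aaa+\eps\psi_{2,j}\delta_0-\mu^2(\psi_{0,j}+t\psi_{1,j})-(1+\kappa)\eps\mu^2\psi_{1,j}\oK1
\end{equation}
holds as an identity of causal distributions. This is the weak form of \eqref{eq:main}, divided by $\aaa$, with test functions $\varphi(t)\phi_j$ that vanish near $T$. The Dirac mass is the boundary term carrying the third initial condition. The expression $\Ko*\psi_{tt}$ means $(\Ko*(\psi_t-\psi_1))_t$. The definition includes $\tau=0$.

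The operator $\oL_\eps$ is invertible on causal distributions. Indeed, let $\tilde\oK v=\tK*v$, so that $\tilde\oK\oM=1$. Then
\begin{align*}
\tilde\oK\oI^2\oL_\eps&=\eps+\tilde\oK+(1+\kappa)\eps\mu^2\oI^2+\mu^2\tilde\oK\oI^2+\nu\mu^2\oI\oR\qquad(\eps>0),\\
\oI^2\oL_0&=1+\mu^2\oI^2+\nu\mu^2\oR\oK .
\end{align*}
Each right-hand side is a positive multiple of the identity plus convolution with an integrable function. Let $G_\eps=\oL_\eps^{-1}\delta_0$. For $\eps>0$ we obtain $G_\eps=(\eps^{-1}\delta_0+\ell)*\oI^2\tK$ with $\ell\in L^1(0,T)$. Hence
\[
G_\eps\in W^{2,1}(0,T),\qquad G_\eps(0)=G_\eps'(0)=0,\qquad\oK G_\eps''=\eps^{-1}+\oI\ell .
\]
Similarly, $G_0\in W^{2,1}(0,T)$ with $G_0(0)=0$ and $G_0'(0)=1$.

\subsection{Uniform well-posedness for the whole class of kernels}
We call the parameters \emph{admissible} if either $\aaa\geq\bbb$, or
\[
\aaa<\bbb,\qquad(\mathcal A_6)\text{ holds},\qquad4|\kappa|\max\{C_6,C_\fr\}\,\eps\leq\nu .
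\]
The last inequality says that $\tau^a/\delta$ is small enough. Define
\[
\Theta=1+\Big(\frac{\tau^a}{\delta+(\aaa-\bbb)_+\tau^a}\Big)^{1/2}.
\]
For fixed $\delta$, this factor is bounded uniformly in $\tau$. If $\aaa>\bbb$ or $\tau^a\lesssim\delta$, it is bounded uniformly in $\delta$ as well.

\begin{proposition}\label{prop:G}
Let $(\mathcal A_0)$--$(\mathcal A_5)$ hold and let the parameters be admissible. Then $G=G_\eps$ satisfies, uniformly in $\mu>0$,
\begin{equation}\label{eq:G}
\|G'\|+\mu\|G\|+\mu^2\|\oI G\|+\eps\big(\|\oK G''\|+\mu\|\oK G'\|+\mu^2\|\oK G\|\big)\lesssim\Theta,
\end{equation}
where the terms with a factor $\eps$ are omitted if $\eps=0$. Moreover, let $0\leq\rho\in C_c^\infty(0,T)$ with $\int\rho=1$, and let $y=\rho*G$. Then, uniformly in $\rho$,
\begin{equation}\label{eq:diss}
\nu\mu^2\big([\oQ]_{\max}(y')+[\oQ]_{\max}(\mu y)\big)\lesssim1 .
\end{equation}
\end{proposition}

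\begin{proof}
\emph{The dissipation.} For $v\in\V$, the identities $\oQ=\oR\oM$ and $\oM=\partial\oK$ give
\begin{align*}
\mathcal D_t(v)&:=\int_0^t(\oP v)(v+\eps\oM v)\dd t'\\
&=\nu[\oQ]_t(v)+\nu\eps[\oR]_t(\oM v)+\kappa\eps[\oK]_t(v)+\tfrac12\kappa\eps^2|\oK v(t)|^2 .
\end{align*}
Lemma~\ref{lem:coer} yields $\|\oK v\|^2\leq C_\fr[\oR]_{\max}(\oM v)$. Put
\[
N(v)=\nu[\oQ]_{\max}(v)+|\kappa|\eps[\oK]_{\max}(v)+\eps(\nu+\kappa_+\eps)\|\oK v\|^2 .
\]
We claim that, for any function $E\geq0$ and any constant $B$,
\begin{equation}\label{eq:absorb}
E(t)+\mathcal D_t(v)\leq B\ \text{ on }[0,T]\quad\Longrightarrow\quad\|E\|+N(v)\lesssim B .
\end{equation}
For $\kappa\geq0$ this holds because all four terms of $\mathcal D_t$ are nonnegative. For $\kappa<0$, let $Y=\nu[\oQ]_{\max}(v)+\nu\eps[\oR]_{\max}(\oM v)$. By admissibility, the two negative terms together have modulus at most $Y/4$. Thus
\[
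E(t)+\nu[\oQ]_t(v)+\nu\eps[\oR]_t(\oM v)\leq B+Y/4 .
\]
It follows that $Y\leq2B+Y/2$. Hence $Y\leq4B$, which proves \eqref{eq:absorb}.

\emph{Energy estimates.} The functions $y$ and $z=y+\eps\oM y$ belong to $\V$, and
\begin{equation}\label{eq:z}
z''+\mu^2z+\mu^2\oP y'=\rho .
\end{equation}
Testing with $z'$ gives $\frac12(z'^2+\mu^2z^2)(t)+\mathcal D_t(\mu y')\leq\|z'\|$. By \eqref{eq:absorb},
\begin{equation}\label{eq:e1}
\|z'\|^2+\mu^2\|z\|^2+N(\mu y')\lesssim1 .
\end{equation}
Integrating \eqref{eq:z} gives
\begin{equation}\label{eq:Iz}
z'+\mu^2\oI z+\mu^2\oP y=\oI\rho .
\end{equation}
For $u\in\V$, integration by parts shows that $|\int_0^t(\oI\rho)u'\dd t'|\leq2\|u\|$. Testing \eqref{eq:Iz} with $\mu^2z$ therefore gives
\[
\tfrac12\big(\mu^2z^2+\mu^4(\oI z)^2\big)(t)+\mathcal D_t(\mu^2y)\leq2\mu^2\|\oI z\| .
\]
Using \eqref{eq:absorb}, and then \eqref{eq:Iz} and \eqref{eq:e1}, we obtain
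\begin{equation}\label{eq:e2}
\mu^4\|\oI z\|^2+N(\mu^2y)\lesssim1,\qquad\mu^2\|\oP y\|\lesssim1 .
\end{equation}
The last term of $N$ in \eqref{eq:e1} and \eqref{eq:e2} shows that
\[
\eps\mu\|\oK y'\|+\eps\mu^2\|\oK y\|\lesssim\Big(\frac{\eps}{\nu+\kappa_+\eps}\Big)^{1/2}\lesssim\Theta .
\]
Since $y=z-\eps\oK y'$ and $\oI y=\oI z-\eps\oK y$, we conclude that $\mu\|y\|+\mu^2\|\oI y\|\lesssim\Theta$.

\emph{Recovering the velocity.} Let $w=y'+\mu^2\oI y$. Equation \eqref{eq:Iz} reads
\[
w+\eps\oK w'+\mu^2\oP y=\oI\rho .
\]
We test it with $w'=y''+\mu^2y$ and integrate $(\oP y)y''$ by parts:
\[
\tfrac12w(t)^2+\eps[\oK]_t(w')+\mu^2(\oP y)(t)\,y'(t)-[\oP]_t(\mu y')+[\oP]_t(\mu^2y)\leq2\|w\| .
\]
The second term is nonnegative by $(\mathcal A_4)$, and $|[\oP]_t(v)|\leq N(v)$. So \eqref{eq:e1} and \eqref{eq:e2} give
\[
\|w\|^2\lesssim1+\|y'\|+\|w\|\lesssim\Theta+\|w\| .
\]
Hence $\|w\|\lesssim\Theta$ and $\|y'\|\lesssim\Theta$. The same bound holds for $\eps\oK y''=z'-y'$.

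We have proved \eqref{eq:G} with $y$ in place of $G$, and letting $\rho\to\delta_0$ gives \eqref{eq:G}. Estimate \eqref{eq:diss} is contained in \eqref{eq:e1} and \eqref{eq:e2}.
\end{proof}

\begin{theorem}\label{thm:wp}
Let $(\mathcal A_0)$--$(\mathcal A_5)$ hold and let the parameters be admissible. For all
\[
(\psi_0,\psi_1,\psi_2)\in H_0^1(\Omega)\times H_0^1(\Omega)\times L^2(\Omega),\qquad f\in L^1(L^2),
\]
problem \eqref{eq:main}--\eqref{eq:data} has a unique solution $\psi\in\X$. It satisfies
\begin{multline}\label{eq:energy}
\|\psi\|_\X+\tau^a\|\Ko*\psi_{tt}\|_{L^\infty(L^2)}+\tau^a\|\Ko*\nabla\psi_t\|_{L^\infty(L^2)}\\
\lesssim\Theta\big(\|\nabla\psi_0\|_{L^2}+\|\nabla\psi_1\|_{L^2}+\tau^a\|\psi_2\|_{L^2}+\|f\|_{L^1(L^2)}\big).
\end{multline}
This includes the limiting problem $\tau=0$, for which the terms with a factor $\tau^a$ are omitted.
\end{theorem}
\begin{proof}
Since $\oL_\eps$ is invertible, \eqref{eq:weak} is equivalent to
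\begin{equation}\label{eq:rep}
\psi_j=U_0\,\psi_{0,j}+U_1\,\psi_{1,j}+\eps G\,\psi_{2,j}+\aaa^{-1}G*f_j,
\end{equation}
where $\mu=\mu_j$ and
\[
U_0=1-\mu^2\oI G,\qquad U_1=\oI\big(U_0-(1+\kappa)\eps\mu^2\oK G\big).
\]
This proves uniqueness. The function \eqref{eq:rep} lies in $C^1[0,T]$, and it attains the initial data by the properties of $G$ at $t=0$.

Write $|u|_\mu=\|u'\|+\mu\|u\|+\eps\|\oK u''\|+\eps\mu\|\oK u'\|$, with derivatives taken on $(0,T)$. Estimate \eqref{eq:G} gives $|G|_\mu\lesssim\Theta$ and $|U_0|_\mu\lesssim\mu\Theta$. It also gives $\|U_1'\|\lesssim\Theta$ and $\|U_1''\|\lesssim\mu\Theta$. Since $\inf_j\mu_j>0$, $\eps\lesssim1$ and $\oK$ is bounded on $L^\infty(0,T)$, it follows that $|U_1|_\mu\lesssim\mu\Theta$.

Summing squares over $j$, with Minkowski's integral inequality for the source term, proves \eqref{eq:energy} for finite sums of modes. Applied to differences of partial sums, the same estimate shows that $\sum_j\psi_j\phi_j$ converges in all the norms on the left of \eqref{eq:energy}.
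\end{proof}

\section{Vanishing relaxation time limit}\label{sec:limit}
The data are now independent of $\tau$. We measure them by
\[
\mathcal N=\|\nabla\psi_0\|_{L^2}+\|\nabla\psi_1\|_{L^2}+\|\psi_2\|_{L^2}+\|f\|_{L^1(L^2)},
\]
and we define the worst-case error
\[
\E(\tau,\delta)=\sup_{\mathcal N\leq1}\|\psi^{(\tau)}-\psi^{(0)}\|_{L^\infty(L^2)} .
\]
Let $D=G_\eps-G_0$. Then
\begin{equation}\label{eq:D}
D=-(\oL_\eps-\oL_0)(G_\eps*G_0)=-\eps\oM\big(\partial^2+(1+\kappa)\mu^2\big)(G_\eps*G_0).
\end{equation}
By \eqref{eq:rep}, with $\mu=\mu_j$,
\begin{equation}\label{eq:diff}
\begin{split}
\psi^{(\tau)}_j-\psi^{(0)}_j={}&-\mu^2\oI D\,\psi_{0,j}-\mu^2\big(\oI^2D+(1+\kappa)\eps\oI\oK G_\eps\big)\psi_{1,j}\\
&+\eps G_\eps\psi_{2,j}+\aaa^{-1}D*f_j .
\end{split}
\end{equation}
Together with \eqref{eq:G}, this gives, for $n=0,1$,
\begin{equation}\label{eq:en}
\|\oI^n(\psi^{(\tau)}-\psi^{(0)})\|_{L^\infty(L^2)}\lesssim(e_n+\eps\Theta)\,\mathcal N,\qquad e_n:=\sup_{\mu>0}\big(\|\oI^nD\|+\mu\|\oI^{n+1}D\|\big).
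\end{equation}

\subsection{Strong limit and rates for all kernels}
We first extend the two rates of \cite{M} to the setting of Theorem~\ref{thm:wp}. We also obtain convergence in the energy norm and a lower bound.

\begin{theorem}\label{thm:conv}
Under the assumptions of Theorem~\ref{thm:wp},
\[
\E(\tau,\delta)\lesssim\Theta\,\tau^{a/2},\qquad\|1*(\psi^{(\tau)}-\psi^{(0)})\|_{L^\infty(L^2)}\lesssim\Theta\,\tau^a\mathcal N .
\]
For fixed $\delta$, we have $\psi^{(\tau)}\to\psi^{(0)}$ strongly in $\X$ as $\tau\searrow0$. If $\psi_0\neq0$ and the other data vanish, then
\begin{equation}\label{eq:sat}
\liminf_{\tau\searrow0}\tau^{-a}\|\psi^{(\tau)}-\psi^{(0)}\|_{L^\infty(L^2)}>0 .
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{eq:D},
\begin{align*}
\oI D&=-\eps\oK\big(G_\eps'*G_0'+(1+\kappa)(\mu G_\eps)*(\mu G_0)\big),\\
\mu\oI^2D&=-\eps\oK\big(G_\eps'*(\mu G_0)+(1+\kappa)(\mu G_\eps)*(\mu^2\oI G_0)\big).
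\end{align*}
Estimate \eqref{eq:G}, which holds for $G_0$ with $\Theta=1$, gives $e_1\lesssim\eps\Theta$.

Let $u$ be Lipschitz with $u(0)=0$. Comparing $u(t)$ with its mean over $(t-h,t)$ gives $\|u\|\leq\frac2h\|\oI u\|+\frac h2\|u'\|$ for all $h>0$. Apply this to $u=D$ and $u=\mu\oI D$ with $h=\sqrt\eps$. In both cases $\|u'\|\lesssim\Theta$, so $e_0\lesssim\sqrt\eps\,\Theta$. Both rates now follow from \eqref{eq:en}.

By \eqref{eq:energy} and density, it suffices to prove convergence in $\X$ for data with finitely many modes and $f_j\in C_c^\infty(0,T)$. For such data $(D*f_j)'=D*f_j'$. As $\|D\|\to0$, the right-hand side of \eqref{eq:diff} tends to zero in $C^1[0,T]$.

For \eqref{eq:sat}, choose $j$ with $\psi_{0,j}\neq0$. By \eqref{eq:D} and \eqref{eq:diff},
\[
\eps^{-1}(\psi_j^{(\tau)}-\psi_j^{(0)})\to\mu^2\psi_{0,j}\,\oK\big(\partial^2+(1+\kappa)\mu^2\big)(G_0*G_0)
\]
in the sense of distributions. The limit is a product of invertible elements of the convolution algebra, so it is not zero.
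\end{proof}

\subsection{Characterization of the linear rate}
By \eqref{eq:sat}, no pair of kernels gives a rate better than $\tau^a$. To decide when this rate is attained, we consider two conditions on global kernels:
\begin{align}
|k(s)q(s)|&\leq C\Re q(s)\quad\text{on some line }\Re s=\sigma>0,\tag{$\mathcal S$}\label{S}\\
\Re k(s)&\leq C\Re q(s)\quad\text{on some line }\Re s=\sigma>0.\tag{$\mathcal C$}\label{C}
\end{align}
By \eqref{eq:pl}, condition \eqref{C} implies $(\mathcal A_6)$. It will only be needed if $\aaa\neq\bbb$.

\begin{theorem}\label{thm:lin}
Let the kernels be global and satisfy \eqref{S}. If $\aaa\neq\bbb$, assume also \eqref{C}. Then, for admissible parameters,
\[
\E(\tau,\delta)\lesssim\Big(\Theta+\frac{|\aaa-\bbb|}\delta\Big)\tau^a .
\]
\end{theorem}
\begin{proof}
Let $v,w\in\V$. On $(0,T)$, the function $\oK\oQ(v*w)$ agrees with $\oK\oQ(v^T*w^T)$. The Laplace transform of the latter is $kq\,\widehat{v^T}\widehat{w^T}$. We invert it on the line in \eqref{S} and use the Cauchy--Schwarz inequality and \eqref{eq:pl}:
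\begin{equation}\label{eq:bil}
\|\oK\oQ(v*w)\|\lesssim\int_{\mathbb R}\Re q\,|\widehat{v^T}|\,|\widehat{w^T}|\dd\omega\lesssim[\oQ]_{\max}(v)^{1/2}\,[\oQ]_{\max}(w)^{1/2}.
\end{equation}
If \eqref{C} holds, then \eqref{eq:pick} gives $|k/s|\leq\sigma^{-1}\Re k\lesssim\Re q$ on the corresponding line. In that case \eqref{eq:bil} also holds with $\oI\oK$ in place of $\oK\oQ$.

Now insert $(\partial^2+\mu^2)G_0=\delta_0-\nu\mu^2\oQ G_0'$ into \eqref{eq:D}. For both choices $(u,F)=(D,G_\eps')$ and $(u,F)=(\mu\oI D,\mu G_\eps)$, we obtain
\[
u=-\eps\oK F+\eps\nu\mu^2\,\oK\oQ(F*G_0')-\eps\kappa\mu^2\,\oI\oK(F*G_0').
\]
Convolve this identity with $\rho*\rho$, where $\rho$ is as in Proposition~\ref{prop:G}. Set $v=\rho*F$ and $w=\rho*G_0'$. By \eqref{eq:diss}, both $[\oQ]_{\max}(v)$ and $[\oQ]_{\max}(w)$ are $\lesssim(\nu\mu^2)^{-1}$. By \eqref{eq:G}, $\|F\|\lesssim\Theta$. Therefore
\[
\|\rho*\rho*u\|\lesssim\eps\big(\Theta+1+|\kappa|/\nu\big).
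\]
Letting $\rho\to\delta_0$ bounds $e_0$ by the same quantity, and \eqref{eq:en} completes the proof.
\end{proof}

In the physical case $\aaa=\bbb$, condition \eqref{S} is also necessary.

\begin{theorem}\label{thm:iff}
Let $\aaa=\bbb$ and let the kernels be global. For any $\Omega$ and $T$, the following are equivalent:
\begin{itemize}
\item[(i)] $\E(\tau,\delta)\lesssim\tau^a$ whenever $0<\tau^a\leq\delta\leq1$;
\item[(ii)] $\displaystyle\sup_{0<\delta\leq1}\ \liminf_{\tau\searrow0}\ \tau^{-a}\E(\tau,\delta)<\infty$;
\item[(iii)] condition \eqref{S} holds.
\end{itemize}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:lin} shows that (iii) implies (i), and clearly (i) implies (ii). It remains to prove that (ii) implies (iii).

\emph{A lower bound for the error.} This step uses only that $\kappa=0$ and that the kernels are global. The symbol of $\oL_\eps$ is $sZ_\eps(s)$, where
\begin{equation}\label{eq:Z}
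Z_\eps=(1+\eps m)\Big(s+\frac{\mu^2}s\Big)+\nu\mu^2q=s\,\Big(\frac1s+\eps k\Big)\Big(s+\frac{\mu^2}s+\frac{\nu\mu^2}{1/q+\eps/r}\Big).
\end{equation}
By Lemma~\ref{lem:pl}, the three factors on the right are positive real, and so is $Z_0$. By \eqref{eq:pick}, $1/(sZ_\eps)$ is polynomially bounded on every half-plane $\Re s\geq\sigma>0$. It is therefore the Laplace transform of a causal distribution. That distribution solves $\oL_\eps G=\delta_0$, so it equals $G_\eps$. Consequently
\[
\widehat{G_\eps'}=\frac1{Z_\eps},\qquad\hat D=\frac{Z_0-Z_\eps}{sZ_\eps Z_0}=-\frac{\eps k\,(s+\mu^2/s)}{Z_\eps Z_0}.
\]
Up to constants, these are products of three and of six positive real functions. Take zero initial data and $f=\rho(t)\phi_j$ in \eqref{eq:diff}, and let $\rho\to\delta_0$. This gives $\|D\|\leq\aaa\,\E(\tau,\delta)$ for $\mu=\mu_j$. Lemma~\ref{lem:loc} now yields
\begin{equation}\label{eq:low}
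|\hat D(s)|\lesssim\E(\tau,\delta),\qquad\frac1{|Z_\eps(s)|}\leq2\|G_\eps'\|_{L^1(0,T)}\qquad(\Re s=\sigma_T,\ \mu=\mu_j).
\end{equation}

\emph{Choice of a resonant mode.} Assume (ii), write $\sigma=\sigma_T$, and let $\nu_1$ be the value of $\nu$ at $\delta=1$. Divide the first inequality in \eqref{eq:low} by $\eps$ and take the lower limit as $\eps\to0$:
\begin{equation}\label{eq:nec}
|k|\,|s+\mu^2/s|\lesssim|Z_0|^2\qquad\text{for all }\Re s=\sigma,\ \mu=\mu_j,\ 0<\nu\leq\nu_1 .
\end{equation}
Let $s=\sigma+i\omega$ with $\omega\geq\sigma$ large. By \eqref{eq:pick}, we have $\Re q(s)\gtrsim\omega^{-2}$ and $|q(s)|\leq2\omega\Re q(s)$. Choose
\[
\nu=\frac\eta{\omega^2\Re q(s)},
\]
where $\eta\in(0,1/8]$ is independent of $\omega$ and so small that $\nu\leq\nu_1$. Then $\nu|q|\leq1/(4\omega)$, and hence
\[
\Im Z_0=\omega-\mu^2B,\qquad B:=\frac\omega{|s|^2}-\nu\Im q\in\Big[\frac1{4\omega},\frac5{4\omega}\Big].
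\]
By Lemma~\ref{lem:gap}, we can choose $\mu=\mu_j=\sqrt{\omega/B}+O(1)$. Then $\mu\simeq\omega$ and $|\Im Z_0|\lesssim1$. Also
\[
\Re Z_0=\sigma+\sigma\mu^2/|s|^2+\eta\mu^2/\omega^2\lesssim1 .
\]
Since $k$ is bounded on the line, \eqref{eq:nec} gives
\[
\frac{|kq|}{\Re q}\simeq\nu\mu^2|kq|\leq|k|\,|Z_0|+|k|\,|s+\mu^2/s|\lesssim1 .
\]
This is \eqref{S} for large $\omega$. Negative $\omega$ follow by conjugation, and bounded $\omega$ by continuity and $\Re q>0$.
\end{proof}

\begin{remark}[Verifying \eqref{S}]
As $k$ is bounded on vertical lines, \eqref{S} holds whenever $|q|\lesssim\Re q$. This covers every global pair with $\Kt=g_\theta$, $0<\theta<2$.

For $\fr=1$, condition \eqref{S} reads $|k|^2\lesssim\Re k$. Coercivity conditions of this kind are familiar as sufficient conditions in energy arguments; see \cite[Chapter 16]{GLS} and \cite{S,KMN}. The inequality holds for every completely monotone $\Ko$. Indeed, then $k(s)=\int(s+\xi)^{-1}\dd\varpi(\xi)$ with a measure $\varpi\geq0$ on $[0,\infty)$, and the Cauchy--Schwarz inequality gives $|k(s)|^2\leq k(\Re s)\Re k(s)$.
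\end{remark}

\begin{corollary}\label{cor}
Let the kernels be as in \eqref{eq:power}, in particular as in any row of Table~\ref{tab}. For all $\aaa,\bbb,\delta>0$ there is $C_\delta\geq1$ such that
\[
C_\delta^{-1}\tau^a\leq\E(\tau,\delta)\leq C_\delta\,\tau^a\qquad\text{for all sufficiently small }\tau .
\]
If $\aaa=\bbb$, then $\E(\tau,\delta)\lesssim\tau^a$ for all $\tau\in(0,1]$ and $\delta>0$, and \eqref{eq:energy} holds with $\Theta$ replaced by $1$.
\end{corollary}
\begin{proof}
Here $\tK=g_\beta$, $k=s^{\beta-1}$, $r=s^{-\gamma}$ and $q=s^{\beta-\gamma}$. By Lemma~\ref{lem:pl}, the kernels are global. Since $|\beta-\gamma|<1$, we have $|k|\leq|q|\lesssim\Re q$ on $\Re s=1$. Thus \eqref{S} and \eqref{C} hold, and the first claim follows from Theorem~\ref{thm:lin} and \eqref{eq:sat}.

The operator $(1+\eps\oM)^{-1}$ is convolution with $h(t)=-\frac{\mathrm d}{\mathrm dt}E_\beta(-t^\beta/\eps)$, where $E_\beta$ is the Mittag-Leffler function. As $E_\beta(-x)$ is completely monotone for $0<\beta\leq1$ \cite{P}, we have $h\geq0$ and $\int h\leq1$. In the proof of Proposition~\ref{prop:G}, the bounds on $z$ in \eqref{eq:e1} and \eqref{eq:e2} therefore pass directly to $y=h*z$ and $\eps\oM y=z-y$. So $\Theta$ may be replaced by $1$ in \eqref{eq:G}, and hence in Theorems~\ref{thm:wp} and~\ref{thm:lin}.
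\end{proof}

\subsection{Optimality in the full class of kernels}
We now construct kernels whose symbol $m$ is real at a sequence of points on the imaginary axis. At these frequencies the memory changes the wave speed but dissipates no energy. The kernels are powers of $t$ times periodic functions of $\log t$. Multiplicatively periodic modulations were used by Gregosiewicz~\cite{G} for a different counterexample on scaled Volterra equations.

\begin{theorem}\label{thm:sharp}
Let $\aaa=\bbb$, $\fr=1$ and $\alpha\in[3/4,1)$. There are global kernels with $|\Ko(t)|\lesssim t^{-\alpha}$ and $|\tK(t)|\lesssim t^{\alpha-1}$ such that the following hold for every $\Omega$ and $T$.
\begin{itemize}
\item[(i)] For every fixed $\delta>0$,
\[
\limsup_{\tau\searrow0}\tau^{-a/(1+\alpha)}\E(\tau,\delta)>0 .
\]
\item[(ii)] There are $\tau_n,\delta_n\to0$ with $\tau_n^a/\delta_n\to\infty$, and solutions with $\psi_0=\psi_1=0$, $f=0$ and $\tau_n^a\|\psi_2\|_{L^2}=1$, such that $\|\psi_t\|_{L^1(L^2)}\gtrsim(\tau_n^a/\delta_n)^{1/2}$.
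\end{itemize}
Since $\alpha$ can be arbitrarily close to $1$, the exponent $a/2$ in Theorem~\ref{thm:conv} cannot be increased. By (ii), the growth of the factor $\Theta$ in Theorem~\ref{thm:wp} is attained.
\end{theorem}

\begin{proof}
\emph{The kernel.} Define $k(s)=m(s)/s$, where
\[
m(s)=s^\alpha e^{\Phi(\log s)},\qquad\Phi(\zeta)=\frac\pi2\Big(\frac{\sin\zeta}{\sinh(\pi/2)}+(1-\alpha)\frac{\sin2\zeta}{\sinh\pi}\Big).
\]
The functions $e^{\pm\Phi(\zeta)}=\sum_{n\in\mathbb Z}c_n^\pm e^{in\zeta}$ are entire and $2\pi$-periodic. Hence $c_n^\pm$ decays faster than any exponential, and $c_{-n}^\pm=\overline{c_n^\pm}$. By Stirling's formula, the series
\[
\Ko(t)=\sum_n\frac{c_n^+\,t^{-\alpha-in}}{\Gamma(1-\alpha-in)},\qquad\tK(t)=\sum_n\frac{c_n^-\,t^{\alpha-1-in}}{\Gamma(\alpha-in)}
\]
converge absolutely to real functions with the stated bounds. Their Laplace transforms are $k$ and $1/m$, so $\tK*\Ko=1$.

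For real $\xi$ we compute
\begin{align}
\arg m(ie^\xi)&=\tfrac\pi2\big(\alpha+\cos\xi+(1-\alpha)\cos2\xi\big)\notag\\
&=\tfrac\pi2(1+\cos\xi)\big(1-2(1-\alpha)(1-\cos\xi)\big)\in[0,\pi],\label{eq:arg}\\
\log|m(ie^\xi)|&=\alpha\xi+\tfrac\pi2\big(\coth(\tfrac\pi2)\sin\xi+(1-\alpha)\coth(\pi)\sin2\xi\big).\label{eq:mod}
\end{align}
The inclusion in \eqref{eq:arg} uses $\alpha\geq3/4$. Thus $\arg k$ is a bounded harmonic function on $\mathbb C_+$ with boundary values in $[-\pi/2,\pi/2]$. By the maximum principle, $k$ is positive real. As $r=1/s$ and $q=k$, Lemma~\ref{lem:pl} shows that the kernels are global.

On $\overline{\mathbb C_+}\setminus\{0\}$ we have $|m(s)|\simeq|s|^\alpha$ and $|m'(s)|\lesssim|s|^{\alpha-1}$. In the rest of the proof $s=\sigma_T+i\omega$ with $\omega$ large, so that
\begin{equation}\label{eq:shift}
m(s)=m(i\omega)\big(1+O(1/\omega)\big).
\end{equation}

\emph{Proof of (i).} In this part, constants may depend on the fixed $\nu$. Let
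\[
\omega_n=e^{(2n+1)\pi},\qquad J_n=[\omega_n,\omega_n+\sqrt{\omega_n}],\qquad\varphi(\omega)=\omega\big(1+\nu|m(i\omega)|\big)^{-1/2}.
\]
At odd multiples of $\pi$, the derivative of \eqref{eq:mod} equals
\[
\alpha-\tfrac\pi2\coth\tfrac\pi2+\pi(1-\alpha)\coth\pi<\tfrac12 .
\]
Hence $\mathrm d\log\varphi/\mathrm d\log\omega\geq1/2$ on $J_n$ for large $n$. Since $\varphi(\omega)\simeq\omega^{1-\alpha/2}$, the interval $\varphi(J_n)$ has length $\gtrsim\omega_n^{(1-\alpha)/2}$, which tends to infinity. By Lemma~\ref{lem:gap}, for large $n$ there are $\omega\in J_n$ and $j$ with $\varphi(\omega)=\mu_j=:\mu$.

The function \eqref{eq:arg} vanishes at least to second order at $\log\omega_n$. So $\arg m(i\omega)=O(1/\omega)$, and \eqref{eq:shift} gives $m(s)=|m(i\omega)|(1+O(1/\omega))$. By the choice of $\mu$,
\[
sZ_0(s)=s^2+\mu^2\big(1+\nu m(s)\big)=O(\omega).
\]
Thus $|Z_0(s)|\lesssim1$. Now choose $\eps=\omega^{-1-\alpha}$. Since $\mu=o(\omega)$,
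\[
|Z_\eps-Z_0|=\eps|m|\,|s+\mu^2/s|\simeq1,
\]
and in particular $|Z_\eps|\lesssim1$. By \eqref{eq:low},
\[
\E(\tau,\delta)\gtrsim\frac{|Z_\eps-Z_0|}{|s|\,|Z_\eps|\,|Z_0|}\gtrsim\frac1\omega=\eps^{1/(1+\alpha)} .
\]

\emph{Proof of (ii).} Let $\omega=e^{2n\pi}$. By \eqref{eq:arg} and \eqref{eq:mod}, $m(i\omega)=-\omega^\alpha$. Choose $\eps=\omega^{-\alpha}$, $\nu=\omega^{-2-\alpha}$ and $\mu=\mu_j=\omega+O(1)$. Then
\[
1+\eps m(s)=O(1/\omega),\qquad s+\mu^2/s=O(1),\qquad\nu\mu^2q(s)=O(1/\omega).
\]
Hence $|Z_\eps(s)|\lesssim1/\omega$, and \eqref{eq:low} gives $\|G_\eps'\|_{L^1(0,T)}\gtrsim\omega=(\eps/\nu)^{1/2}$. The solution with $\psi_2=\tau^{-a}\phi_j$ is $\aaa^{-1}G_\eps\phi_j$, which proves (ii).
\end{proof}

\begin{remark}
The lower bound in (i) uses only source terms. Fix $\theta>1/(1+\alpha)$. By the uniform boundedness principle, there is a single $f\in L^1(L^2)$ for which the error, with zero initial data, is not $O(\tau^{a\theta})$.

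The kernels above satisfy all the assumptions of \cite[Proposition~1]{M}, including $\tK\in L^2(0,T)$. Part (ii) shows that the independence of $\delta$ asserted there needs a further hypothesis. The bootstrap argument in that proof uses the positivity of $\oM$. This property holds for the kernels of Table~\ref{tab}, but it does not follow from $(\mathcal A_4)$. Theorem~\ref{thm:wp} gives the uniformity in $\tau$ without it.
\end{remark}

\section*{Conclusion}
For $\aaa\geq\bbb$, the three positivity assumptions on the kernels suffice for uniform well-posedness and strong convergence with finite-energy data. The best convergence exponent common to all such kernels is $a/2$, and the best possible for any one pair is $a$. For $\aaa=\bbb$, condition \eqref{S} describes exactly the global kernels that attain the exponent $a$ uniformly for $\delta\geq\tau^a$. All five acoustic models attain it.

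Two questions are not settled here. Conditions $(\mathcal A_6)$ and \eqref{C}, which we use only for $\aaa\neq\bbb$, are not claimed to be necessary. Also, Theorem~\ref{thm:iff} does not exclude that kernels violating \eqref{S} have the linear rate with a constant that blows up as $\delta\searrow0$.

\end{document}
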